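\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{{\mathcal C}}
\newcommand{\ST}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hom}{{\rm Hom}}
\numberwithin{equation}{section}

\title{Composing manifold structures without normal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ranicki's composition formula $s(fg)=s(f)+f_*s(g)$ computes the structure
invariant of a composite of homotopy equivalences of topological
manifolds. We give a proof by elementary algebra. The quadratic structure
in $s(f)$ is determined by its symmetrization, because transposition acts
freely on the pairs of disjoint simplices of a simplicial complex. The
formula then reduces to the uniqueness of orthogonal complements.
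\end{abstract}
\maketitle

\section*{Introduction}

A manifold structure on a closed $n$-dimensional topological manifold $M$
is a simple homotopy equivalence $f:N \to M$ from another such manifold.
Two structures are identified in $\ST^{TOP}(M)$ when they differ, up to
homotopy, by a homeomorphism of their sources. Ranicki \cite[\S18]{book}
assigned to $f$ a {\it structure invariant} $s(f)$ in an abelian group
$\ST_{n+1}(M)$, which is a covariant homotopy functor of $M$, and proved
that for $n \geqslant 5$
$$s~:~\ST^{TOP}(M) \to \ST_{n+1}(M)$$
is a bijection. Sums and induced maps of structures are defined through
this bijection. The composition formula \cite[Theorem 2.3]{comp}, which is
used by Kreck and L\"uck \cite{kl}, states that
$$(P,fg)~=~(N,f)+f_*(P,g) \in \ST^{TOP}(M)\eqno{(*)}$$
for any structures $f:N \to M$ and $g:P \to N$.

The invariant $s(f)$ is represented by a chain complex $K(f)$ with a
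quadratic structure $\psi_f$, both dissected over a simplicial complex
$X \simeq M$. The work in $(*)$ is to compare $\psi_{fg}$ with
$\psi_f \oplus \psi_g$. For this step \cite{comp} refers to the argument of
\cite[Proposition 4.3]{ats2}, which follows a composite through the
construction of $\psi$: from normal fibrations to Thom spaces, to their
$S$-duals, and to the quadratic construction on stable maps. To obtain
$(*)$ that argument has to be carried out compatibly over all the dual cells
of $X$.

We replace all of this by two observations.
\begin{itemize}
\item[(i)] On an acyclic complex over $X$, quadratic and symmetric
structures are the same thing. Thus $\psi_f$ is determined by its
symmetrization.
\item[(ii)] With its symmetric structure, $K(f)$ is the unique orthogonal
complement of the chain complex $C(M)$ in $C(N)$.
\end{itemize}
The formula $(*)$ comes from substituting one orthogonal decomposition into
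another
$$C(P)~\simeq~C(N)\oplus K(g)~\simeq~C(M) \oplus K(f) \oplus K(g)~.$$
The argument involves no bundles and no stable homotopy theory. It takes
place in the homotopy category of complexes over $X$, so there are no
choices to be matched from cell to cell.

\S1 recalls the definition of $s(f)$. The results quoted there concern one
map at a time.

\S2 proves (i) and (ii), and \S3 deduces $(*)$ (Theorem \ref{main}).

Both observations have antecedents. The splitting in (ii) is the standard
one for a degree 1 map \cite[\S2]{ats2}, which also underlies the proof in
\cite{comp}, and its uniqueness is a form of Witt cancellation. Observation
(i) is a chain level counterpart of the theorem that the quadratic and
visible symmetric assembly maps have the same fibre, due to Weiss
\cite{weiss} and Ranicki \cite{book} (see also Lurie \cite{lurie}). The use
of deleted products for complexes over $X$ appears in Ranicki \cite{sing}.
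We claim no novelty for these principles, only for their use in a direct
proof of $(*)$. One could also approach $(*)$ through that theorem on
assembly maps, or by gluing mapping cylinders and regarding $s(f)$ as a
rel $\partial$ total surgery obstruction \cite[\S4.4]{notes}. Either route
calls on the $L$-theory of normal complexes and on a comparison of two
descriptions of $s(f)$, neither of which is needed here.

Manifolds are taken to be oriented, with the source of a homotopy
equivalence oriented so that the degree is 1. The nonorientable case is
treated in Remark \ref{twisted}.

\section{The structure invariant}

The definitions in this section are those of \cite{book}. There are further
accounts in K\"uhl, Macko and Mole \cite{kmm} and Crowley and Macko
\cite{cm}.

Let $X$ be a finite simplicial complex. A {\it complex over $X$} is a finite
chain complex of f.g. free $\Z$-modules with a decomposition of graded
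modules $C=\sum_{\sigma \in X}C(\sigma)$, such that the differential sends
$C(\sigma)$ into $\sum_{\tau \geqslant \sigma}C(\tau)$. Chain maps and
chain homotopies are subject to the same condition, and $[C,D]$ is the group
of chain homotopy classes of chain maps. We call $C$ {\it acyclic} if the
underlying $\Z$-module chain complex has zero homology. The individual
$C(\sigma)$ need not be acyclic.

The product of two complexes over $X$ is the subcomplex
$$C\otimes_X D~=~\sum_{\sigma \cap \tau \neq \emptyset}
C(\sigma)\otimes_\Z D(\tau)~\subseteq~C\otimes_\Z D~.$$
The chain duality of \cite[\S5]{book} provides a contravariant functor
$C \mapsto C^{n-*}$, $a \mapsto a^*$ and a natural identification
$$H_n(C\otimes_X D)~=~[C^{n-*},D]~,$$
under which $a \otimes b$ acts by $x \mapsto bxa^*$. (We use the product of
\cite{sing,comp}. In \cite{book} each summand has the simplicial chain
complex of the simplex $\sigma\cap\tau$ as a further factor. The
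augmentation is a natural equivariant equivalence between the two products.)

The generator $T \in \Z_2$ acts on $C\otimes_\Z C$ and $C\otimes_X C$ by
signed transposition. Let $W$ and $\widehat{W}$ be the standard free and
complete resolutions of $\Z$ over $\Z[\Z_2]$. The Tate groups of a finite
$\Z[\Z_2]$-module chain complex $E$ are
$$\widehat{H}_n(E)~=~H_n(\Hom_{\Z[\Z_2]}(\widehat{W},E))~.$$
The groups of {\it quadratic} and {\it symmetric structures}
$$Q_n(C)~=~H_n(W\otimes_{\Z[\Z_2]}(C\otimes_X C))~,~
Q^n(C)~=~H_n(\Hom_{\Z[\Z_2]}(W,C\otimes_X C))$$
are related by the norm sequence \cite[Proposition 1.2]{ats1}, which is exact
\begin{equation}\label{norm}
\widehat{H}_{n+1}(C\otimes_X C) \to Q_n(C) \xrightarrow{1+T} Q^n(C)
\to \widehat{H}_n(C\otimes_X C)~.
\end{equation}
A class $a \in [C,D]$ induces maps $a_\%$ on $Q_n$ and $a^\%$ on $Q^n$,
with $(1+T)a_\%=a^\%(1+T)$.

An $n$-dimensional {\it symmetric complex} is a pair $(C,\phi)$ with
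$\phi \in Q^n(C)$. It is {\it Poincar\'e} if the underlying class
$\phi_0 \in H_n(C\otimes_X C)=[C^{n-*},C]$ is invertible. A {\it morphism}
$a:(C,\phi) \to (D,\theta)$ is a class $a \in [C,D]$ with $a^\%\phi=\theta$,
so that $a\phi_0a^*=\theta_0$. An {\it equivalence} is an invertible
morphism. The same terms apply to quadratic complexes $(C,\psi)$, which are
Poincar\'e when $(C,(1+T)\psi)$ is.

The group $\ST_{n+1}(X)$ consists of the cobordism classes of 1-connective
$n$-dimensional quadratic Poincar\'e complexes over $X$ whose assembly over
$\Z[\pi_1(X)]$ is simple contractible \cite[\S15]{book}. We need only two
facts about it: addition is by direct sum, and equivalent complexes are
cobordant.

A map $h:M \to X$ from an $n$-dimensional manifold is {\it transverse} if it
is topologically transverse across the dual cells $D(\sigma,X)$. Then each
$M(\sigma)=h^{-1}D(\sigma,X)$ is an $(n-|\sigma|)$-dimensional manifold with
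boundary. By topological transversality \cite{ks,fq}, $M$ admits a
transverse homotopy equivalence $h$ to some $X$, and any map of manifolds
$f:N \to M$ can be deformed so that $hf$ is also transverse.

A transverse map determines a symmetric Poincar\'e complex $(C(M),\phi_M)$
over $X$, with $H_*(C(M))=H_*(M)$. Here $C(M)$ is a finite model for the
complex generated by the singular simplices which lie in some $M(\sigma)$,
each assigned to the largest such $\sigma$. The structure $\phi_M$ is the
value on $[M]$ of the Alexander-Whitney diagonal and its higher homotopies.
These are natural, so a degree 1 map $f:N \to M$ with $h$ and $hf$
transverse induces a morphism
$$f~:~(C(N),\phi_N) \to (C(M),\phi_M)~.$$

Any morphism $f:(C,\phi) \to (D,\theta)$ of symmetric Poincar\'e complexes
has an {\it Umkehr map} $f^!$ and a {\it symmetric kernel}
$(K(f),\kappa_f)$, defined by
$$f^!~=~\phi_0f^*\theta_0^{-1}~:~D \to C~,~K(f)~=~\C(f^!)~,~
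\kappa_f~=~e_f^\%\phi~,$$
where $e_f:C \to \C(f^!)$ is the inclusion into the algebraic mapping cone.

Now let $f:N \to M$ and $h:M \to X$ be homotopy equivalences, with $h$ and
$hf$ transverse. Regarding $f$ as a normal map gives a quadratic refinement
$\psi_f \in Q_n(K(f))$ of the symmetric kernel, meaning that
\begin{equation}\label{refine}
(1+T)\psi_f~=~\kappa_f
\end{equation}
(\cite[\S2]{ats2}, \cite[\S8]{kmm}, \cite[\S5]{cm}). This equation is all
that we shall use about $\psi_f$. The structure invariant is defined by
\begin{equation}\label{sdef}
h_*s(f)~=~[K(f),\psi_f] \in \ST_{n+1}(X)~.
\end{equation}
It does not depend on the choice of $h$, nor on the choice of $f$ in its
homotopy class \cite[\S18]{book}.

\section{Acyclic complexes and orthogonal complements}

\begin{lemma}\label{acyclic}
If $C$ is an acyclic complex over $X$ then $1+T:Q_n(C) \to Q^n(C)$ is an
isomorphism.
\end{lemma}
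\begin{proof}
The functor $\widehat{H}_*$ takes short exact sequences to long exact
sequences. It vanishes on finite acyclic complexes. It also vanishes on the
module $\Z[\Z_2]$, and hence by induction on finite complexes of f.g. free
$\Z[\Z_2]$-modules. Apply it to
$$0 \to C\otimes_X C \to C\otimes_\Z C \to
\sum_{\sigma \cap \tau=\emptyset}C(\sigma)\otimes_\Z C(\tau) \to 0~.$$
The middle term is acyclic, since $C$ is free and acyclic over $\Z$. The
last term is free over $\Z[\Z_2]$, since $T$ exchanges the summands indexed
by $(\sigma,\tau)$ and $(\tau,\sigma)$, and disjoint simplices are distinct.
Thus $\widehat{H}_*(C\otimes_X C)=0$, and the lemma follows from
(\ref{norm}).
\end{proof}

\begin{lemma}\label{complement}
Let $f:(C,\phi) \to (D,\theta)$ be a morphism of $n$-dimensional symmetric
Poincar\'e complexes over $X$.\\
{\rm (i)} The map $(f,e_f):(C,\phi) \to (D,\theta)\oplus (K(f),\kappa_f)$
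is an equivalence.\\
{\rm (ii)} If $(f,e):(C,\phi) \to (D,\theta)\oplus (K,\kappa)$ is any
equivalence with first component $f$, then $(K(f),\kappa_f)$ is equivalent
to $(K,\kappa)$.
\end{lemma}
\begin{proof}
For any $K$, expanding $(D\oplus K)\otimes_X(D\oplus K)$ gives
$$Q^n(D\oplus K)~=~Q^n(D)\oplus Q^n(K)\oplus H_n(D\otimes_X K)~,$$
because $T$ exchanges the two mixed summands. For any $e \in [C,K]$ the
three components of $(f,e)^\%\phi$ are $\theta$, $e^\%\phi$ and
$e\phi_0f^*=ef^!\theta_0$. As $\theta_0$ is invertible,
\begin{equation}\label{orth}
(f,e)^\%\phi=\theta\oplus\kappa \quad\Longleftrightarrow\quad
e^\%\phi=\kappa~\text{ and }~ef^!=0~.
\end{equation}
(i) We have $e_ff^!=0$, so $(f,e_f)$ is a morphism by (\ref{orth}). Also
$ff^!=f\phi_0f^*\theta_0^{-1}=1$, so $f$ splits the cofibration sequence
$D \to C \to K(f)$, and $(f,e_f)$ is invertible.\\
(ii) By (\ref{orth}) $ef^!=0$, so $e=ue_f$ for some $u:K(f) \to K$. The
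identity $(f,e)=(1\oplus u)(f,e_f)$ shows that $u$ is invertible, and
$u^\%\kappa_f=e^\%\phi=\kappa$.
\end{proof}

\section{The composition formula}

\begin{theorem}\label{main} {\rm (Ranicki \cite[Theorem 2.3]{comp})}
Let $f:N \to M$ and $g:P \to N$ be simple homotopy equivalences of closed
$n$-dimensional topological manifolds. Then
$$s(fg)~=~s(f)+f_*s(g) \in \ST_{n+1}(M)~.$$
In particular, $(*)$ holds for $n \geqslant 5$.
\end{theorem}
\begin{proof}
Choose a transverse homotopy equivalence $h:M \to X$. Deform first $f$ and
then $g$ so that $hf$ and $hfg$ are transverse. Two applications of Lemma
\ref{complement} (i) give equivalences
$$\begin{array}{ll}
(C(P),\phi_P)&\simeq~(C(N),\phi_N)\oplus (K(g),\kappa_g)\\[1ex]
&\simeq~(C(M),\phi_M)\oplus (K(f),\kappa_f)\oplus (K(g),\kappa_g)~,
\end{array}$$
whose composite has first component $fg$. Lemma \ref{complement} (ii)
therefore supplies an equivalence
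$$u~:~(K(fg),\kappa_{fg}) \to (K(f),\kappa_f)\oplus (K(g),\kappa_g)~.$$
By (\ref{refine}) the quadratic structures $u_\%\psi_{fg}$ and
$\psi_f\oplus\psi_g$ have the same symmetrization $\kappa_f\oplus\kappa_g$.
Since $fg$ is a homology isomorphism, the decomposition of $C(P)$ above
shows that $K(f)\oplus K(g)$ is acyclic. Hence
$$u_\%\psi_{fg}~=~\psi_f\oplus\psi_g$$
by Lemma \ref{acyclic}, and $u$ is an equivalence of quadratic complexes.
Now apply (\ref{sdef}), with reference map $h$ for $f$ and $fg$, and with
reference map $hf$ for $g$, to obtain
$$h_*s(fg)~=~h_*s(f)+(hf)_*s(g) \in \ST_{n+1}(X)~.$$
The theorem follows, as $h_*$ is an isomorphism.
\end{proof}

\begin{remark} {\rm
(i) The proof places no restriction on $n$. Thus $(*)$ holds whenever the
maps $s$ are bijections, which includes $n=4$ with $\pi_1(M)$ good
\cite{fq}. Whitehead torsion plays no part, so the proof applies equally to
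arbitrary homotopy equivalences, with the corresponding groups $\ST_*$.\\
(ii) There is no need to make the three kernels 1-connective at the same
time. The group $\overline{\ST}_{n+1}(X)$ defined without the
1-connectivity condition fits into an exact sequence
$$H_{n+1}(X;L_0(\Z)) \to \ST_{n+1}(X) \to \overline{\ST}_{n+1}(X)$$
(\cite[\S25]{book}, \cite[\S3]{notes}). The first term is 0 for
$X \simeq M$, so it is enough to read (\ref{sdef}) and the last equation of
the proof in $\overline{\ST}_{n+1}(X)$.\\
(iii) Lemma \ref{acyclic} gives existence as well as uniqueness. One may
therefore take $\psi_f=(1+T)^{-1}\kappa_f$ as the definition, and normal
maps then disappear from the construction of $s(f)$ too.}\hfill\qed
\end{remark}

\begin{remark}\label{twisted} {\rm
Suppose that $M$ is nonorientable, with orientation system $\Z^w$ on $X$.
The chain duality is then twisted by $w$ \cite[Appendix A]{book}. The
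product $C\otimes_X D$ is replaced by $C\otimes^w_X D$, in which each
summand is tensored with the infinite cyclic group of sections of $\Z^w$
over $\sigma\cap\tau$. Lemma \ref{complement} and the proof of Theorem
\ref{main} are unchanged. For Lemma \ref{acyclic}, note that the twist
disappears modulo 2
$$(C\otimes^w_X C)/2~=~(C\otimes_X C)/2~.$$
The Tate groups of the right hand side vanish, by the untwisted case and the
coefficient exact sequence. Hence multiplication by 2 is an automorphism of
$\widehat{H}_*(C\otimes^w_X C)$. Tate groups of $\Z_2$ are annihilated by
2, so $\widehat{H}_*(C\otimes^w_X C)=0$, as required.}\hfill\qed
\end{remark}

We end by showing why the argument is special to homotopy equivalences.

\begin{example} {\rm
A degree 1 map $S^1\times S^1 \to S^2$ becomes a normal map once the torus
is framed. With $X$ a point, the bounding framing and the Lie group framing
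give the same symmetric kernel, but quadratic kernels with Arf invariants 0
and 1. So acyclicity cannot be dropped from Lemma \ref{acyclic}. The
composition formula for arbitrary normal maps \cite[Proposition 4.3]{ats2}
does involve the bundle data. It has been neither used nor reproved here.}
\hfill\qed
\end{example}

\begin{thebibliography}{99}

\bibitem{cm} D.Crowley and T.Macko, {\it The additivity of the
$\rho$-invariant and periodicity in topological surgery}, Algebr. Geom.
Topol. 11, 1915--1959 (2011)

\bibitem{fq} M.Freedman and F.Quinn, {\it Topology of 4-manifolds},
Princeton Mathematical Series 39, Princeton (1990)

\bibitem{ks} R.Kirby and L.Siebenmann, {\it Foundational essays on
topological manifolds, smoothings, and triangulations}, Annals of
Mathematics Studies 88, Princeton (1977)

\bibitem{kl} M.Kreck and W.L\"uck, {\it Topological rigidity for
non-aspherical manifolds}, Pure Appl. Math. Q. 5, 873--914 (2009)

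\bibitem{kmm} P.K\"uhl, T.Macko and A.Mole, {\it The total surgery
obstruction revisited}, M\"unster J. Math. 6, 181--269 (2013)

\bibitem{lurie} J.Lurie, {\it Algebraic $L$-theory and surgery}, notes for
Math 287x, Harvard (2011)

\bibitem{ats1} A.A.Ranicki, {\it The algebraic theory of surgery I.
Foundations}, Proc. L.M.S. (3) 40, 87--192 (1980)

\bibitem{ats2} \bysame, {\it The algebraic theory of surgery II.
Applications to topology}, Proc. L.M.S. (3) 40, 193--283 (1980)

\bibitem{book} \bysame, {\it Algebraic $L$-theory and topological
manifolds}, Tracts in Mathematics 102, Cambridge (1992)

\bibitem{sing} \bysame, {\it Singularities, double points, controlled
topology and chain duality}, Doc. Math. 4, 1--59 (1999)

\bibitem{notes} \bysame, {\it The structure set of an arbitrary space, the
algebraic surgery exact sequence and the total surgery obstruction},
Trieste lecture notes (2001), arXiv:math/0111316

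\bibitem{comp} \bysame, {\it A composition formula for manifold
structures}, Pure Appl. Math. Q. 5, 701--727 (2009), arXiv:math/0608705

\bibitem{weiss} M.Weiss, {\it Visible $L$-theory}, Forum Math. 4, 465--498
(1992)

\end{thebibliography}
\end{document}
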